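\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Yth}{Y_{\rm th}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Big Bounce Genesis beyond the Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter produced out of equilibrium has been proposed as a test of a
cosmological bounce. In existing treatments the bounce doubles the abundance,
an effect that a modest change of the Hubble rate can imitate or erase. We keep
the original interaction between dark matter and a light boson, but let the
boson relax to the plasma at a finite rate. We prove a sharp upper bound on the
abundance in all expanding histories with non-negative energy densities and
non-decreasing plasma entropy. A bounce exceeds this bound by a factor that
grows as the square of the dark matter mass, and is $3\times10^8$ in an explicit
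example. The relic density then places every expanding history above a mass
independent floor on the cross section, while the bounce follows
$\sv\propto m_\chi^{-2}$ far below it. The size of the excess gives a lower bound
on how much the universe has contracted.
\end{abstract}

\maketitle

Whether the hot universe began in expansion or emerged from an earlier
contraction is still an open question. A bounce avoids the initial singularity,
and both matter-dominated and ekpyrotic contractions have been developed as
alternatives to inflation~\cite{Wands,Khoury,BP}. Since contraction and
inflation can give the same spectrum of perturbations~\cite{Wands}, a probe of a
different kind is desirable.

Li, Brandenberger and Cheung proposed dark matter as such a probe~\cite{LBC}.
They coupled a scalar $\chi$ of mass $m_\chi$ to a light boson $\phi$ in thermal
equilibrium. If $\chi$ never equilibrates, its relic density fixes a curve
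$\sv\propto m_\chi^{-2}$. Ordinary freeze-in~\cite{McD,Hall} gives a curve of the
same slope, so the signal of the bounce is the normalization: the universe
passes twice through $T\sim m_\chi$, and the yield doubles. The same factor of
two was found for fermions and for cold bounces~\cite{CKL}, and it persists in
later work~\cite{Review,Li20}. Compact relics of the collapse are a separate
proposal~\cite{Gaz}.

A factor of two is fragile. An expanding universe with half the standard Hubble
rate reproduces it exactly. A contraction $K$ times faster than radiation
domination reduces it to $1+1/K$. The reason is that a one-step process records
how long the universe spent at each temperature, but not the order in which the
temperatures occurred.

In this Letter we use that order. We drop the assumption that $\phi$ is in
equilibrium, so that production takes two steps: the plasma makes $\phi$, and
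$\phi$ makes $\chi$. This mechanism is the sequential freeze-in of Hambye
\emph{et al.}~\cite{Hambye}. Its momentum-resolved kinetics was developed in
Refs.~\cite{Belanger,CH}, and the sensitivity of light-mediator freeze-in to an
initial dark population was pointed out in Ref.~\cite{FKS}. All of these works
treat an expanding universe. There the first step is most efficient at low
temperature, when it is too late for the second. A contraction supplies the low
temperature first.

\paragraph{A signature that grows with the dark matter mass:}
Let $\ell$ be the temperature at which $\phi$ would reach equilibrium in
standard cosmology, and let $\Yth$ be the standard yield from a thermal $\phi$.
Within the kinetic equations given below we establish the following.
\begin{itemize}
\item No expanding history yields more than
$Y_E=\frac{3}{20}(\ell/m_\chi)^2\,\Yth$, and the constant is optimal.
\item A hot bounce yields at least about $\xi^2\Yth$, where $\xi$ is the fraction
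of equilibrium that $\phi$ reaches in the early contraction. The dynamics of the
hot contraction and of the bounce do not matter, provided they conserve entropy.
\item An abundance $R$ times larger than $Y_E$ requires a contraction by a factor
of order $R^{1/2}$, or else a delay of the expansion by of order $R^{1/3}$ Hubble
times.
\end{itemize}
The factor of two of Ref.~\cite{LBC} is recovered for $\ell\gg m_\chi$.

\paragraph{A model independent description of the two steps:}
We write $m=m_\chi$ and, as in Ref.~\cite{LBC}, take $\phi$ massless and the
number $g_*$ of plasma species constant. The entropy density and the Hubble rate
of pure radiation are
\begin{equation}
s=cT^3,\qquad H_r=hT^2,
\end{equation}
with $c=2\pi^2g_*/45$ and $h=(\pi^2g_*/90)^{1/2}/M_P$. The plasma may gain
entropy but does not lose it, so $aT$ never decreases. We normalize its final
value to one, which gives $T\le1/a$ at all times. Both dark species are initially
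absent, and their effect on the plasma and on $H$ is neglected.

Along a trajectory $p\propto1/a$ the occupation number of $\phi$ obeys
\begin{equation}\label{relax}
\dot f=\Gamma(p,T)\,[f_0(q)-f],\qquad q=p/T .
\end{equation}
This is the standard equation for a field with a weak linear coupling to a
plasma~\cite{Weldon,BSW}. The equilibrium distribution $f_0$ may be $1/(e^q-1)$
or $e^{-q}$. Note that $q$ never increases along a trajectory. We will use the
moments
\begin{equation}
I_a[f]=\int_0^\infty q^af\,dq,\qquad \xi[f]=\frac{I_{3/2}[f]}{I_{3/2}[f_0]} .
\end{equation}

Our hypothesis on the rate is
\begin{equation}\label{hyp}
0\le\Gamma(p,T)\le H_r(T)\,\frac{\ell\,G(q)}{p},
\end{equation}
where $G>0$ is smooth, $f_0G$ is non-increasing and $I_1[f_0G]$ is finite. The
normalization $\xi[f_0G]=1$ defines $\ell$. The right side has the form $T$ times
a function of $q$, which is how a rate with dimensionless couplings scales above
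all masses.

An explicit example is the coupling $\kappa\phi b^3/3!$ to a plasma scalar $b$ of
mass $\mu$. With Maxwell--Boltzmann statistics the tree-level rate of
$\phi b\to bb$ is
\begin{equation}\label{example}
\Gamma=\frac{\kappa^2T}{512\pi^3p^2}\int_{4\mu^2}^\infty\! d\hat s\,\beta\,
\exp\!\Big(-\frac{u}{4pT}-\frac{p\mu^2}{uT}\Big),
\end{equation}
where $u=\hat s-\mu^2$ and $\beta=(1-4\mu^2/\hat s)^{1/2}$. The exponent is
$-E_{\min}/T$, with $E_{\min}$ the least energy of $b$ at given $\hat s$. Dropping
$\beta$ and the second term of the exponent, and extending the integral to $u=0$,
proves Eq.~(\ref{hyp}) with
\begin{equation}
G=1,\qquad \ell=\frac{\kappa^2}{128\pi^3h}.
\end{equation}
Equality is approached for $T\gg\mu$.

For the second step we take $\mathcal L_{int}=-\lambda\phi^2\chi^2/4$. The
annihilation cross section at rest is then $\sv=\lambda^2/(64\pi m^2)$. To leading
order in $\lambda$,
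\begin{align}
\frac{d(n_\chi a^3)}{a^3dt}&=\gamma[f],\label{boltz}\\
\gamma[f]&=\frac{\lambda^2T^4}{256\pi^5}\int dq_1dq_2\,q_1q_2f_1f_2\,
W\!\Big(\frac{q_1q_2T^2}{m^2}\Big),\nonumber
\end{align}
where $f_i=f(q_i)$ and
\begin{equation}
W(z)=\int_0^1dy\,\Big(1-\frac1{zy}\Big)_+^{1/2}
\end{equation}
is the velocity of $\chi$ in the center of mass, averaged over the collision angle
($\hat s=4p_1p_2y$). The function $W$ is non-decreasing and lies in $[0,1]$. The
final yield $n_\chi/s$ is
\begin{equation}\label{yield}
Y=\frac1c\int\gamma[f]\,a^3\,dt .
\end{equation}

For one adiabatic, radiation-dominated passage through all temperatures, in
either direction, Eq.~(\ref{yield}) becomes
\begin{equation}\label{pass}
\cY[f]=\int_0^\infty\frac{\gamma[f]}{hc\,T^6}\,dT .
\end{equation}
Changing variables from $T$ to $zy$ gives
\begin{equation}\label{mellin}
\int_0^\infty\!\frac{dT}{T^{2\alpha+1}}\,W
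=\frac{B(\alpha,3/2)}{2(\alpha+1)}\Big(\frac{q_1q_2}{m^2}\Big)^{\alpha}.
\end{equation}
The coefficient is $\pi/6$, $1/6$ and $\pi/40$ for $\alpha=1/2$, $1$ and $3/2$.

Two consequences will be used throughout. If $f$ depends only on $q$, the case
$\alpha=1/2$ gives
\begin{equation}\label{xi2}
\cY[f]=\xi[f]^2\,\Yth,\qquad
\Yth=\frac{\lambda^2I_{3/2}[f_0]^2}{1536\pi^4hc\,m}.
\end{equation}
For $\bar f\equiv f_0G\,\ell/p$, the case $\alpha=3/2$ gives
\begin{equation}\label{YE}
\cY[\bar f]=\frac{3}{20}\frac{\ell^2}{m^2}\,\Yth\equiv Y_E .
\end{equation}

\paragraph{Production without a bounce:}
We call a history \emph{expanding} if $H\ge H_r$ at all times. This includes
inflation with any reheating law, early matter domination, kination and repeated
entropy injection, in flat or open Einstein gravity with non-negative energy
densities. The temperature need not be monotonic. Particular histories of this
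kind are known to suppress one-step freeze-in~\cite{Co,DFP}. For a signature we
need a bound on the two-step process that covers all of them.

\emph{Result 1. Define $F=f_0(q)\,(1-e^{-v})$ with $v=\ell G(q)/p$. Every expanding
history satisfies}
\begin{equation}\label{res1}
Y\le\cY[F]\le\min\{Y_E,\Yth\}.
\end{equation}

To prove this, regard $F$ as a function of $p$ and $q$. Then
$-p\,\partial_pF=v(f_0-F)$. Since $(f_0G)'\le0$ and $f_0'<0$, we also have
\begin{equation}
\partial_qF\le f_0'\,(1-e^{-v}-ve^{-v})\le0 .
\end{equation}
Along a trajectory $\dot p=-Hp$ and $\dot q\le0$, so Eq.~(\ref{hyp}) gives
\begin{equation}
\dot F\ge Hv\,(f_0-F)\ge\Gamma\,(f_0-F).
\end{equation}
Subtracting Eq.~(\ref{relax}), we find $d(F-f)/dt\ge-\Gamma(F-f)$. Initially
$f=0$, so $f\le F$ at all times and $\gamma[f]\le\gamma[F]$.

Next, $\Phi(T)=\gamma[F]/(hT^2)$ is non-decreasing in $T$. Indeed, at fixed $q_i$
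its integrand is proportional to $(TF_1)(TF_2)W$, and each factor is
non-decreasing. Using $dt\le da/(aH_r)$ and $T\le1/a$ in Eq.~(\ref{yield}), we get
\begin{equation}\label{step2}
Y\le\frac1c\int\Phi(T)\,a^2da\le\frac1c\int_0^\infty\Phi(1/a)\,a^2da=\cY[F].
\end{equation}
The last inequality of Eq.~(\ref{res1}) follows from $F\le\bar f$ and $F\le f_0$.

The bound is sharp. If Eq.~(\ref{hyp}) is saturated, standard radiation
domination from arbitrarily high temperature has $f=F$ and $Y=\cY[F]$. After
rescaling $T$ by $m$, dominated convergence gives $\cY[F]/Y_E\to1$ as
$\ell/m\to0$. By the same argument, standard cosmology in the
example~(\ref{example}) attains $Y_E$ as $\ell/m$ and $\mu/m$ tend to zero.

\paragraph{Production with a bounce:}
We divide the history into three stages.
\begin{itemize}
\item Phase I: cold contraction, with $T\ll m$, in which the plasma produces
$\phi$. It ends with a distribution $f_{\rm I}(q)$.
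\item Phase II: further contraction and the bounce, with arbitrary $a(t)$. The
comoving entropy grows by a factor $D\ge1$.
\item Phase III: adiabatic, radiation-dominated expansion from a temperature
$T_b$.
\end{itemize}

\emph{Result 2. Every such history satisfies}
\begin{equation}\label{res2}
Y\ge\frac{\xi[f_{\rm I}]^2}{D^{5/3}}\,\Yth
\left[1-\frac{6D^{1/3}m}{\pi T_b}
\frac{I_1[f_{\rm I}]^2}{I_{3/2}[f_{\rm I}]^2}\right].
\end{equation}

Along a trajectory $f_0(q)$ never decreases, so Eq.~(\ref{relax}) preserves
$f\le f_0$ and hence $\dot f\ge0$. During Phase II the value of $q$ falls by the
factor $D^{1/3}$. Throughout Phase III we therefore have
$f(q)\ge f_{\rm I}(D^{1/3}q)$. The moment $I_a$ of the right side is
$D^{-(a+1)/3}I_a[f_{\rm I}]$. We now keep only the $\chi$ produced in Phase III and
apply Eq.~(\ref{xi2}). The missing range $T>T_b$ is bounded by
$\int_{T_b}^\infty W\,dT/T^2\le1/T_b$. This proves Eq.~(\ref{res2}).

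In an adiabatic, radiation-dominated contraction, Eq.~(\ref{relax}) gives
$f=f_0(1-e^{-\tau})$, with the optical depth
\begin{equation}\label{tau}
\tau(q,T)=\int_0^T\frac{\Gamma(qT',T')}{hT'^3}\,dT' .
\end{equation}
By Eq.~(\ref{hyp}) the part of this integral above $T$ is
$\tau_>(T)\le\ell G/(qT)$. The distribution thus settles to
$f_\infty=f_0(1-e^{-\tau(q,\infty)})$, and we write $\xi_0=\xi[f_\infty]$.

Radiation domination is not essential here. Suppose only that $|H|\le KH_r$, with
$K\ge1$, over some range of temperatures. That range contributes at least $1/K$
of its share of Eq.~(\ref{tau}). Since $1-e^{-\tau/K}\ge(1-e^{-\tau})/K$, the
resulting $\xi$ is reduced by at most a factor $K$.

In the example the integral over $T'$ is Gaussian in $1/T'$:
\begin{equation}
\tau(q,\infty)=\frac{\sqrt\pi\,\ell}{2\sqrt q}\int_{4\mu^2}^\infty\!d\hat s\,
\frac{\beta}{u^{3/2}}\,e^{-q\mu^2/u}.
\end{equation}
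This is $\ell/\mu$ times a function of $q$, so $\xi_0\to1$ for $\ell\gg\mu$. For
$\ell\ll\mu$ we linearize in $\tau$, integrate over $q$ and set
$x=4\mu^2/\hat s$, which gives
\begin{equation}\label{xi0}
\xi_0\simeq\frac{\ell}{6\mu}\int_0^1\!\sqrt{\frac{(1-x)(4-x)}{x}}\,dx
=0.507\,\frac{\ell}{\mu}.
\end{equation}
The number follows by expanding $\sqrt{4-x}$: the integral is
$\pi(1-\frac1{32}-\frac1{1024}-\dots)$.

For the background of Ref.~\cite{LBC} we can give the yield itself. That
background is adiabatic and radiation dominated on both sides of an instantaneous
bounce at $T_b$. The optical depth differs from $\tau(q,\infty)$ by $-\tau_>(T)$ in
contraction and by $\tau_>(T)-2\tau_>(T_b)$ in expansion. Hence
$|f-f_\infty|\le\bar f$ on both branches. We insert this in the bilinear rate and
use the three cases of Eq.~(\ref{mellin}), obtaining
\begin{multline}\label{sym}
\left|\frac{Y}{2\Yth}-\xi_0^2\right|\le
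\frac{2\ell}{\pi m}\frac{I_2[f_\infty]\,I_1[f_0G]}{I_{3/2}[f_0]^2}\\
+\frac{3\ell^2}{20m^2}
+\frac{6m}{\pi T_b}\frac{I_1[f_\infty]^2}{I_{3/2}[f_0]^2}.
\end{multline}
In the example this means $Y=2\xi_0^2\Yth$, with relative errors of order
$\max(\ell,\mu)/m$ and $m/T_b$.

\paragraph{Summary of the yields:}
For $\ell,\mu\ll m\ll T_b$, the symmetric bounce exceeds the largest yield of any
expanding history by the factor
\begin{equation}\label{R}
R=\frac{Y}{Y_E}\simeq\frac{40}{3}\,\xi_0^2\,\frac{m^2}{\ell^2}.
\end{equation}
Table~\ref{tab1} lists the limiting cases. In its second row the bounce yield is
the same as for a thermal $\phi$, but expansion can no longer come near it. In its
third row $R$ does not depend on either coupling.

An arbitrary adiabatic Phase II costs at most a factor of two in $R$, by
Eq.~(\ref{res2}). Entropy production and a fast Phase I reduce the guaranteed
excess by $D^{5/3}K^2$, so it survives as long as $D^{5/3}K^2\ll R$.

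\begin{table}[ht]
\caption{\label{tab1}Yields in units of $\Yth$ for the
example~(\ref{example}), with $\mu\ll m\ll T_b$. The first row is the regime of
Ref.~\cite{LBC}.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & best expansion & symmetric bounce & ratio\\
\hline
$m\ll\ell$ & $1$ & $2$ & $2$\\
\hline
$\mu\ll\ell\ll m$ & $0.15\,\ell^2/m^2$ & $2$ & $13.3\,m^2/\ell^2$\\
\hline
$\ell\ll\mu$ & $0.15\,\ell^2/m^2$ & $0.513\,\ell^2/\mu^2$ & $3.42\,m^2/\mu^2$\\
\hline
\end{tabular}
\end{center}
\end{table}

\paragraph{The excess as a measure of contraction:}
We now make no assumption about the theory of gravity. Let the universe contract
by a total factor $Z\ge1$ and then expand. The quantity
\begin{equation}
\cN=\int(H_r-|H|)_+\,dt
\end{equation}
counts the Hubble times by which the evolution lags behind radiation domination.
It vanishes for the expanding histories above. For the bounce
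$H^2=H_r^2(1-\rho/\rho_c)$ of loop quantum cosmology~\cite{APS}, filled with
radiation, it is $\frac12\int_0^1[(1-x)^{-1/2}-1]\,dx/x=\ln2$.

\emph{Result 3. Every such history satisfies}
\begin{equation}\label{res3}
Y\le(2+3\cN)(1+\cN)^2Z^2\,Y_E .
\end{equation}
\emph{Without contraction, $Z=1$ and $2+3\cN$ is replaced by $1+3\cN$.}

For the proof we drop the loss term in Eq.~(\ref{relax}) and use
Eq.~(\ref{hyp}). Along a trajectory $ap$ is constant and $f_0G$ never decreases,
so
\begin{equation}
f(t)\le\frac{\bar f(t)}{a(t)}\int^t aH_r\,dt' .
\end{equation}
By definition $H_r\,dt\le|d\ln a|+d\cN$. The total variation of $a$ up to time $t$
is at most $Za(t)$, and so is every earlier value of $a$. Therefore
$f\le(1+\cN)Z\bar f$.

The function $\bar\Phi(T)=\gamma[\bar f]/(hT^2)$ depends on $T$ only through $W$,
so it is non-decreasing. As in Eq.~(\ref{step2}),
\begin{equation}
Y\le\frac{(1+\cN)^2Z^2}{c}\int\bar\Phi(1/a)\,a^3\,\big(|d\ln a|+d\cN\big).
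\end{equation}
Each monotonic branch of $a$ contributes at most $cY_E$ to the first term of the
integral. For the second term we use
\begin{equation}
cY_E\ge\int_0^a\bar\Phi(1/a')\,a'^2da'\ge\tfrac13\,\bar\Phi(1/a)\,a^3 .
\end{equation}
Adding the two terms gives Eq.~(\ref{res3}).

Both powers are optimal, as one sees with Eq.~(\ref{hyp}) saturated and
$\ell\to0$. A radiation-dominated contraction from $T=m/Z$ to $T=m$ leaves
$f\ge f_0G\,\ell(Z-1)/(qm)$, and the following expansion yields a fixed multiple
of $(Z-1)^2Y_E$. An expansion with $H=H_r/(1+\cN)$ for one $e$-fold around $T=m$
enhances both $f$ and the production time by of order $\cN$, and yields of order
$\cN^3Y_E$.

\paragraph{An initially thermal boson:}
One may object that new interactions could thermalize $\phi$ at very high
temperature in an expanding universe. A bounce can exceed that case too, once
$g_*$ is allowed to vary. Let the number of species rise monotonically from $g_1$
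for $T\le T_1$ to $g_2$ for $T\ge T_2$, with $T_2\ll m$. We evaluate $\Yth$ with
$g_2$.

In expansion, $aT$ still cannot decrease. This is immediate while $T$ rises.
While $T$ falls it follows because $g_*$ does not grow and $g_*(aT)^3$ does not
fall. Thus $f\le f_0$ is preserved, for any rate $\Gamma$ and any initial
$f\le f_0$. We repeat Eq.~(\ref{step2}) with $\Phi=\gamma[f_0]/H_r$, and with $1/a$
replaced by the temperature of the final adiabat. This $\Phi$ is increasing above
$T_2$ and exponentially small in $m/T_2$ below it. Hence $Y\le\Yth$ up to
exponentially small terms.

In the symmetric bounce, take the limit $\mu\ll\ell\ll T_1$ and $m\ll T_b$. The
boson equilibrates below $T_1$. Its remaining optical depth, until production of
$\chi$ ends, is $O(\ell/T_1)$. It then heats as $1/a$, while the plasma shares its
entropy among more species. Above $T_2$ the boson is therefore \emph{hotter} than
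the plasma, with $T_\phi/T=(g_2/g_1)^{1/3}$. Since $\xi=(T_\phi/T)^{5/2}$,
Eq.~(\ref{xi2}) gives
\begin{equation}
Y\to2\,(g_2/g_1)^{5/3}\,\Yth .
\end{equation}
For $g_2=4g_1$ this is $20$ times the expanding maximum.

\paragraph{Cosmological constraints:}
We return to constant $g_*=106.75$, for which
$hc=6.58\times10^{-17}\,{\rm GeV}^{-1}$. With Maxwell--Boltzmann statistics
Eq.~(\ref{xi2}) reads $m\Yth=3m^2\sv/(128\pi^2hc)$. The observed
density~\cite{Planck} requires $mY=4.37\times10^{-10}\,$GeV, which leads to
Table~\ref{tab2}. The coefficient of the bounce curve is larger than in
Ref.~\cite{LBC}, whose normalization corresponds to $g_*$ of order one.

\begin{table}[ht]
\caption{\label{tab2}Cross sections required by the relic density, for
$\ell,\mu\ll m_\chi\ll T_b$. For Bose statistics divide by
$\zeta(5/2)^2=1.80$.}
\begin{center}
\begin{tabular}{|c|c|}
\hline
any expanding history & $\sv\ge8.1\times10^{-23}\,\ell^{-2}$\\
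\hline
symmetric bounce & $\sv=6.1\times10^{-24}\,(\xi_0m_\chi)^{-2}$\\
\hline
any adiabatic Phase II & $\sv\le1.2\times10^{-23}\,(\xi[f_{\rm I}]\,m_\chi)^{-2}$\\
\hline
\end{tabular}
\end{center}
\end{table}

The two cosmologies now differ in slope as well as in normalization. As an
illustration, take $\mu=1\,$TeV, $\ell=10\,$GeV (that is,
$\kappa=2.4\times10^{-7}$) and $m=10^7\,$GeV. The symmetric bounce gives the
observed density for $\lambda=6.9\times10^{-9}$, whereas expansion needs
$\lambda\ge1.3\times10^{-4}$. The ratio of yields is $R=3.4\times10^8$. By
Eq.~(\ref{res3}), this abundance requires $Z>5\times10^3$ if $\cN\le\ln2$. Without
any contraction it requires $\cN>480$.

The bounds are exact statements about Eqs.~(\ref{relax}) and~(\ref{boltz}). The
size of what those equations omit can be estimated by power counting. The back
reaction of $\chi$ on $\phi$ is of relative order $n_\chi/n_\phi$ at $T\sim m$, which
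is below $10^{-7}$ in the illustration. Production through an off-shell $\phi$ adds
roughly $h\ell\,\Yth$. This is small compared with $Y_E$ when $H_r(m)\ll\ell$, and
is about $10^{-4}\,Y_E$ in the illustration.

\paragraph{Conclusion and Outlook:}
When the light boson of Big Bounce Genesis relaxes at a finite rate, the dark
matter abundance records that a cold epoch preceded the hot one. The factor of
two is replaced by the ratio~(\ref{R}), which is unbounded and is measured against
every expanding history. It does not rely on a symmetric bounce, and it certifies
a minimum amount of contraction.

Two limitations are shared with the original proposal. First, other sources of
dark particles, such as inflaton decay or gravitational production, are assumed
to be absent. Some such assumption is unavoidable, because the state at the
bounce could always be postulated as the initial state of an expansion. Second,
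the test needs the couplings to be known independently, and those of our
illustration are far beyond present experiments.

The proofs use only Eq.~(\ref{hyp}) and the monotonicity and moments of $W$, so
they are not tied to a scalar contact interaction. The natural next step is to
apply them to light mediators that can be searched for directly~\cite{Belanger},
with their masses and decays included.

\end{document}
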